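\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}
\DeclareMathOperator{\re}{Re}

\title{Minimum points and differentiability in the Zygmund class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In 1945 Zygmund \cite{Z} studied functions whose regularity is measured by the second differences
\[
\Delta_2 f(x,v)=f(x+v)+f(x-v)-2f(x).
\]
For a bounded continuous function $f\colon\Rd\to\R$ and $h>0$, put
\[
\omega(h)=\sup\left\{\frac{|\Delta_2f(x,v)|}{\|v\|}\,:\,x,v\in\Rd,\ 0<\|v\|\le h\right\}.
\]
One says that $f$ belongs to the Zygmund class $\Lambda_*(\Rd)$ if $\|f\|_*=\sup_h\omega(h)$ is finite, and to the small Zygmund class $\lambda_*(\Rd)$ if moreover $\omega(h)\to0$ as $h\to 0$. Let $D(f)$ be the set of points where $f$ is differentiable, and let
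\[
E(f)=\left\{x\in\Rd\,:\,\limsup_{v\to0}\frac{|f(x+v)-f(x)|}{\|v\|}<\infty\right\}.
\]
The Weierstrass function $\sum 2^{-n}\cos(2^nx)$ lies in $\Lambda_*(\R)$, and Hardy \cite{H} showed that it has a finite derivative at no point. Even in the small class, $E(f)$ can be a null set.

Nevertheless, some regularity always survives. An old observation, which can be found in \cite{Z}, is that a local extremum of $f$ lies in $E(f)$ when $f\in\Lambda_*(\R)$, and in $D(f)$ when $f\in\lambda_*(\R)$. Adding linear functions to $f$, one sees that these sets are dense. Makarov \cite{M1,M2} proved that in fact they have Hausdorff dimension one. In several variables all the directions have to be controlled at the same point. This was achieved by Donaire, Llorente and Nicolau in \cite[Theorem 1]{DLN1}.

\begin{thmA}[Donaire, Llorente, Nicolau]
Let $Q\subset\Rd$ be a cube.

(a) If $f\in\Lambda_*(\Rd)$, then $\dim(E(f)\cap Q)\ge1$.

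(b) If $f\in\lambda_*(\Rd)$, then $\dim(D(f)\cap Q)\ge1$.
\end{thmA}

Their proof applies a stopping time to a discrete gradient of $f$ and establishes a mean value property along a polygonal line adapted to the stopping cubes. Iteration then yields a Cantor set, whose dimension is estimated by distributing a mass on it. The same paper contains a martingale version and an example showing that the bound $1$ is optimal; these two results are neither used nor reproved here. Conditions under which the dimension is $d$ are given in \cite{DLN2}, again by means of stopping times.

The aim of this note is to give a short proof of Theorem A. Since orthogonal projections do not increase dimension, it is contained in the following statement.

\begin{thm}\label{main}
Let $B\subset\Rd$ be an open ball, let $e$ be a unit vector and write $Px=\langle x,e\rangle$.

(a) If $f\in\Lambda_*(\Rd)$, then $P(E(f)\cap B)$ has Hausdorff dimension $1$.

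(b) If $f\in\lambda_*(\Rd)$, then $P(D(f)\cap B)$ has Hausdorff dimension $1$.
\end{thm}

We return to the observation on extrema, but allow nonlinear perturbations. If $\varphi\colon\R\to\R$ is Lipschitz, a minimum point $a$ of
\[
f(x)+\varphi(Px)+K\|x\|^2
\]
still belongs to $E(f)$. Moreover $\varphi$ cannot be very concave at $Pa$, because the second differences of $f$ are too small to make up for it. On the other hand, given a set $A\subset\R$ of dimension less than one, there is a Lipschitz function $\varphi$ which is very concave, on average over the scales, at every point of $A$. For this function $Pa\notin A$, so $A$ cannot contain the projection of $E(f)$. No discrete gradient, stopping time or Cantor set is needed, and neither is Makarov's theorem.

The derivative of $\varphi$ is a multiple of the argument of an analytic function with positive real part. Such functions, made large on a prescribed small set, go back to Fatou \cite{F}. Taking their logarithm to get a bounded function with a large conjugate is a classical device, which we borrow from the work of Kahane and Katznelson \cite{KK} on sets of divergence of Fourier series; see \cite{K} for related results on the Hilbert transform. Minimizing a function plus a test function is also a standard tool in nonsmooth analysis. What is proposed here is the use of these ideas together to bound the dimension.

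Section 2 constructs $\varphi$, and Section 3 deduces Theorem~\ref{main}.

\section{Concavity on sets of small dimension}

For a continuous function $\varphi\colon\R\to\R$ and $0<r\le1$, the quantity
\[
T_r\varphi(t)=\int_r^1\frac{2\varphi(t)-\varphi(t+h)-\varphi(t-h)}{h^2}\,dh
\]
measures the concavity of $\varphi$ at $t$ between the scales $r$ and $1$. For fixed $r$ and $t$, it is linear in $\varphi$ and continuous under locally uniform convergence. Let $\mathcal L$ be the set of functions $\varphi\colon\R\to\R$ with $\varphi(0)=0$ and Lipschitz constant at most $1$.

\begin{lem}\label{concave}
Let $0<s<1$ and let $I_j=[t_j-r_j,t_j+r_j]$ be a finite or countable family of intervals with $r_j>0$ and $\sum r_j^s\le1$. Then there is $\varphi\in\mathcal L$ such that
\begin{enumerate}[(a)]
\item $T_r\varphi(t)\ge-5$ for all $t\in\R$ and $0<r\le1$;
\item $T_{r_j}\varphi(t)\ge(1-s)\log(1/r_j)-5$ for all $j$ and all $t\in I_j$.
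\end{enumerate}
If the family is finite, $\varphi$ can be taken of class $C^1$.
\end{lem}

\begin{proof}
It is enough to treat finite families. Indeed, by the Arzel\`a--Ascoli theorem, the functions associated to $I_1,\dots,I_n$, for $n=1,2,\dots$, have a locally uniformly convergent subsequence, and (a) and (b) pass to the limit.

\medskip
1. \textsl{Definition of $\varphi$.}
Consider the rational function
\[
F(z)=1+\sum_j\frac{r_j^s}{r_j-i(z-t_j)}.
\]
For $t\in\R$ and $y\ge0$,
\begin{equation}\label{real}
\re F(t+iy)=1+\sum_j\frac{r_j^s\,(r_j+y)}{(r_j+y)^2+(t-t_j)^2}\ge1.
\end{equation}
So the principal logarithm $G=\log F=u+i\theta$ is analytic in a neighbourhood of the closed upper half-plane. In this half-plane $u\ge0$, $|\theta|<\pi/2$, and $G(z)=O(1/|z|)$ at infinity. Define
\[
\varphi(t)=-\frac1\pi\int_0^t\theta(\xi)\,d\xi .
\]
This function is of class $C^1$ and belongs to $\mathcal L$.

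\medskip
2. \textsl{Comparing $T_r\varphi$ with $u$.}
Let $z=t+iy$ with $y>0$. By Cauchy's formula,
\[
\int_\R\frac{G(\xi)}{\xi-z}\,d\xi=2\pi i\,G(z),\qquad
\int_\R\frac{G(\xi)}{\xi-\bar z}\,d\xi=0.
\]
Subtracting the conjugate of the second identity from the first one gives $\pi G(z)=\int_\R\theta(\xi)(\xi-z)^{-1}d\xi$. Fix $t$ and put
\[
g(h)=2\varphi(t)-\varphi(t+h)-\varphi(t-h).
\]
Then $g'(h)=(\theta(t+h)-\theta(t-h))/\pi$, so $|g'|\le1$ and $|g(h)|\le h$ for $h>0$. The real part of the formula for $G$ reads
\[
u(t+iy)=\int_0^\infty g'(h)\,\frac{h}{h^2+y^2}\,dh .
\]
Hence
\begin{align*}
\left|u(t+iy)-\int_y^\infty\frac{g'(h)}{h}\,dh\right|
&\le\int_0^y\frac{h\,dh}{h^2+y^2}+\int_y^\infty\left(\frac1h-\frac{h}{h^2+y^2}\right)dh\\
&=\log2 .
\end{align*}
The integrals involving $g'$ converge because $g'(h)=O(1/h)$. Integrating by parts, and then using this estimate with $y=r$ and with $y=1$, we get
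\begin{align*}
T_r\varphi(t)&=\frac{g(r)}{r}-g(1)+\int_r^1\frac{g'(h)}{h}\,dh\\
&\ge-2+u(t+ir)-u(t+i)-2\log2 .
\end{align*}
Since $|F(t+i)|\le1+\sum r_j^s\le2$, it follows that
\begin{equation}\label{lower}
T_r\varphi(t)\ge u(t+ir)-2-\log8 .
\end{equation}

\medskip
3. \textsl{The size of $u$.}
As $u\ge0$, estimate \eqref{lower} gives (a). If $t\in I_j$, the $j$-th term of \eqref{real} shows that $|F(t+ir_j)|\ge\frac25r_j^{s-1}$. Thus \eqref{lower} also gives (b), because $2+\log8+\log\frac52=2+\log 20<5$.
\end{proof}

\section{Theorem~\ref{main}}

After a translation we may assume that $B=\{x:\|x\|<\rho\}$. Given $f\in\Lambda_*(\Rd)$, put
\[
\Omega(r)=\int_r^1\frac{\omega(h)}{h}\,dh,\qquad 0<r\le1 .
\]
Then $\Omega(r)\le\|f\|_*\log(1/r)$. If $f\in\lambda_*(\Rd)$, then $\Omega(r)=o(\log(1/r))$ as $r\to0$.

\begin{lem}\label{minimum}
Let $f\in\Lambda_*(\Rd)$ and fix $K$ with $\rho(K\rho-1)>2\|f\|_\infty$. For every $\varphi\in\mathcal L$ there is a point $a\in E(f)\cap B$ such that
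\begin{equation}\label{upper}
T_r\varphi(Pa)\le\Omega(r)+2K,\qquad 0<r\le1 .
\end{equation}
If $f\in\lambda_*(\Rd)$ and $\varphi$ is of class $C^1$, one can take $a\in D(f)\cap B$.
\end{lem}

\begin{proof}
Let $\psi(x)=\varphi(Px)+K\|x\|^2$. We have $\psi(0)=0$, while outside $B$ we have $\psi(x)\ge\|x\|(K\|x\|-1)>2\|f\|_\infty$. So $f+\psi$ attains its minimum over $\Rd$ at a point $a\in B$. For any $v\in\Rd$, comparing the value at $a$ with the values at $a+v$ and at $a-v$ gives, respectively, the two inequalities
\begin{equation}\label{sandwich}
\psi(a)-\psi(a+v)\le f(a+v)-f(a)\le\psi(a-v)-\psi(a)+\Delta_2f(a,v).
\end{equation}
Both ends are $O(\|v\|)$ as $v\to0$, so $a\in E(f)$. If $f\in\lambda_*(\Rd)$ and $\varphi$ is of class $C^1$, both ends are $-\langle\nabla\psi(a),v\rangle+o(\|v\|)$, so $a\in D(f)$. Finally, for $v=he$ with $h>0$, the inequality between the two ends of \eqref{sandwich} yields
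\[
2\varphi(Pa)-\varphi(Pa+h)-\varphi(Pa-h)\le h\,\omega(h)+2Kh^2 .
\]
Dividing by $h^2$ and integrating over $[r,1]$, we obtain \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ denote $P(E(f)\cap B)$ in part (a) and $P(D(f)\cap B)$ in part (b). Suppose that $\dim A<s<1$. Then for every $\delta>0$ there are intervals $I_j=[t_j-r_j,t_j+r_j]$ such that
\begin{equation}\label{cover}
A\subset\bigcup_jI_j,\qquad 0<r_j<\delta,\qquad\sum_jr_j^s\le1 .
\end{equation}

(a) Multiplying $f$ by a positive constant does not change $A$, so we may assume that $\|f\|_*<1-s$. Take $K$ as in Lemma~\ref{minimum} and choose $0<\delta<1$ so small that
\[
(1-s)\log(1/r)-5>\Omega(r)+2K,\qquad 0<r<\delta .
\]
Take a covering \eqref{cover}, the function $\varphi$ which Lemma~\ref{concave} associates to it, and the point $a$ which Lemma~\ref{minimum} associates to $\varphi$. Since $Pa\in A$, we have $Pa\in I_j$ for some $j$. Therefore
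\[
T_{r_j}\varphi(Pa)\ge(1-s)\log(1/r_j)-5>\Omega(r_j)+2K,
\]
which contradicts \eqref{upper}.

(b) Now $\varphi$ has to be of class $C^1$, so we split the covering into finite families. Take $K$ as in Lemma~\ref{minimum}. Since $\Omega(r)=o(\log(1/r))$, there are numbers $1>\delta_1>\delta_2>\cdots$ tending to $0$ such that
\[
2^{-k}(1-s)\log(1/r)-5>\Omega(r)+2K,\qquad 0<r<\delta_k .
\]
Take a covering \eqref{cover} with $\delta=\delta_1$. Because $\sum r_j^s\le1$, for each $k\ge1$ only finitely many intervals satisfy $\delta_{k+1}\le r_j<\delta_k$. Let $\varphi_k$ be the $C^1$ function which Lemma~\ref{concave} associates to them (with $\varphi_k=0$ if there are none), and put
\[
\varphi=\sum_{k=1}^\infty2^{-k}\varphi_k .
\]
Then $\varphi\in\mathcal L$, and $\varphi$ is of class $C^1$ since the series of derivatives converges uniformly. Lemma~\ref{minimum} provides a point $a\in D(f)\cap B$ satisfying \eqref{upper}. Again $Pa\in I_j$ for some $j$, and $\delta_{k+1}\le r_j<\delta_k$ for some $k$. Applying (b) of Lemma~\ref{concave} to $\varphi_k$ and (a) to all the other terms, we find
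\[
T_{r_j}\varphi(Pa)\ge2^{-k}(1-s)\log(1/r_j)-5>\Omega(r_j)+2K .
\]
This contradicts \eqref{upper} and completes the proof.
\end{proof}

\begin{rem}
Only upper bounds for the second differences of $f$ have been used. So part (a) holds for every bounded continuous function satisfying $\Delta_2f(x,v)\le C\|v\|$ for all $x$ and $v$. Part (b) holds if, in addition, the positive part of $\Delta_2f(x,v)$ is $o(\|v\|)$ as $v\to0$, uniformly in $x$.
\end{rem}

\end{document}
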